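\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\hSig}{\widehat{\Sigma}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cn}[1]{[\![#1]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
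\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{The Local Semicircle Law for\\ Random Matrices with General Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hermitian random matrices $H$ that are sums of independent pieces of small Hilbert--Schmidt norm and arbitrary rank. They include matrices whose entries are independent up to a fourfold symmetry, or up to any other dependence within classes of bounded or growing size, with an arbitrary variance profile. We give necessary and sufficient conditions for the local semicircle law. Away from the energies $0$ and $\pm2$, the isotropic law is equivalent to one bound on $\E H^2-1$. On the whole spectrum, the isotropic law together with fluctuation averaging is equivalent to explicit bounds on $\E H^2-1$ and $\E H^3$. No stability parameter appears. In particular, the local law for the fourfold symmetry holds isotropically, at all energies and on all scales.
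\end{abstract}

\section{Introduction}

The eigenvalue distribution of a large Hermitian matrix with independent, centered and suitably normalized entries is close to the semicircle distribution \cite{Wigner}. A local semicircle law says that this remains true on short intervals. It compares the resolvent $G(z)=(H-z)^{-1}$ and its normalized trace $m_N(z)$ with the Stieltjes transform $m(z)$ of the semicircle distribution. Here $z=E+\ii\eta$, and $\eta$ plays the role of the length of the interval. For independent entries whose variances $s_{xy}\le M^{-1}$ form a stochastic matrix $S$, Erd\H os, Knowles, Yau and Yin \cite{EKYY} proved
\begin{equation}\label{eq:classical}
\abs{G_{xy}-\delta_{xy}m}\prec\sqrt{\frac{\Im m}{M\eta}}+\frac1{M\eta},\qquad \abs{m_N-m}\prec\frac1{M\eta}
\end{equation}
on a domain determined by the stability operator $1-m^2S$. (The symbol $\prec$ is defined below.) Isotropic laws, in which the coordinate vectors are replaced by arbitrary vectors, go back to \cite{KY,BEKYY}.

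A symmetry of a model typically identifies some of the entries. Schenker and Schulz-Baldes \cite{SSB} described such models by an equivalence relation on the matrix positions, with independence between different classes, and gave conditions for the global semicircle law. Their motivation was the flip matrix model, an effective description of the Anderson model at weak disorder. On the local level, Alt \cite{Alt} proved \eqref{eq:classical} for the fourfold symmetry
\begin{equation}\label{eq:fourfold}
h_{xy}=\bar h_{yx}=h_{-y,-x}=\bar h_{-x,-y},\qquad x,y\in\Z/N\Z .
\end{equation}
His proof uses a second self-consistent equation, for $G_{x,-x}$, which is specific to this symmetry. The result holds on a domain that depends on the larger norm $\Gamma$ of two inverse stability operators. At $E=\pm2$ this domain requires $\eta\gg M^{-2/5}$, and for a bipartite variance profile it requires $\eta\gg M^{-1/5}$ at $E=0$.

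Later work has treated a wide class of correlations in the mean-field regime. Fourfold correlations were considered in \cite{AEKGauss}. The matrix Dyson equation yields optimal local laws in the bulk \cite{AEK,EKS}, at the edges \cite{AEKS} and at cusps \cite{EHR}. On local scales these results rely on a flatness condition or a substitute for it; see \cite[Example 2.13]{EKS} for the fourfold symmetry. The neighbourhoods of strongly dependent entries in \cite{EKS} have size $\ll N^{1/2}$. For band matrices with independent entries and a regular profile, the bulk is understood on scales even smaller than $M^{-1}$ \cite{YY,ER}. General Gaussian matrices and general sums of independent matrices are studied in \cite{BBvH,BvH}, with the norm of the covariance as a small parameter. The resolvent estimates there contain high powers of $\eta^{-1}$ and do not reach the scale in \eqref{eq:classical}.

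We prove the local semicircle law without reference to a particular symmetry, basis or variance profile. The matrix is a sum of independent pieces with arbitrary distributions. Each piece has Hilbert--Schmidt norm at most of order $M^{-1/2}$, and the covariance of the sum is at most $M^{-1}$. Within this class, Theorem \ref{thm:main} characterizes the local law in terms of $\E H^2$ and $\E H^3$. As a special case, it removes $\Gamma$ from Alt's theorem and makes that theorem isotropic. It also applies to symmetry classes with up to $N^{1-\delta}$ elements, to flip models in every dimension, and to the Fourier transform of a random function on any finite group, where each independent piece has full rank. The condition on the third moment is a real restriction. Already with classes of size six, a matrix can have the covariance of a Wigner matrix and violate the second estimate in \eqref{eq:classical}.

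The proof uses the method of characteristics \cite{HL,vSW,AH}. Henheik and Knowles \cite{HK} recently replaced the Brownian motion in this method by a jump process with a matrix-valued characteristic. This avoids a comparison with Gaussian matrices, and they used it for the bulk of Erd\H os--R\'enyi graphs. We also use a jump process, namely the stationary process that resamples the independent pieces. Its drift contains two self-energy operators, one averaged and one empirical. We control both in operator norm by Tropp's matrix Freedman inequality \cite{Tropp}. The characteristic is corrected so that all terms of second and third order cancel to the required precision. What remains is a Gronwall inequality that loses only a logarithm, at every energy.

The article is organized as follows. Section \ref{sec:main} contains the model and the main result. In Section \ref{sec:examples} we apply it to symmetries and Fourier transforms and show that its restrictions are needed. Section \ref{sec:tools} collects some tools. We prove the local laws in Section \ref{sec:proof} and the necessity of the moment conditions in Section \ref{sec:necessity}.

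\section{Main Result}\label{sec:main}

We write $\norm{\cdot}$ for the Euclidean norm and the operator norm, $\norm{\cdot}_2$ for the Hilbert--Schmidt norm, and $\tr=N^{-1}\Tr$. Scalars are identified with multiples of the identity matrix.

Let $X_1,\dots,X_n$ be independent, centered, real symmetric or complex Hermitian $N\times N$ random matrices, where $n=n(N)$ is arbitrary, and set
\[H=\sum_{\alpha=1}^nX_\alpha .\]
We fix constants $\delta>0$ and $\mu_2,\mu_3,\dots$, and assume that for some $M$ with $N^\delta\le M\le N$,
\begin{align}
\E\abs{\Tr BH}^2&\le M^{-1}\norm B_2^2&&\text{for all }B\in\CC^{N\times N},\label{eq:cov}\\
\sum_\alpha\E\bigl(M^{1/2}\norm{X_\alpha}_2\bigr)^p&\le\mu_pN^2&&\text{for all integers }p\ge2.\label{eq:moments}
\end{align}
For independent entries, each $X_\alpha$ consists of one entry and its conjugate, and $M^{-1}$ is comparable to the largest variance. We define the \emph{self-energy operator} and two moment matrices by
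\begin{equation}
\cS[B]=\E HBH=\sum_\alpha\E X_\alpha BX_\alpha,\qquad D_2=\E H^2-1,\qquad D_3=\E H^3=\sum_\alpha\E X_\alpha^3 .
\end{equation}
For a random matrix $B$, the symbol $\cS[B]$ denotes the deterministic linear map $\cS$ applied to $B$.

For $z=E+\ii\eta$ with $\eta>0$, let $G(z)=(H-z)^{-1}$, $m_N(z)=\tr G(z)$ and
\[m(z)=\frac1{2\pi}\int_{-2}^2\frac{\sqrt{4-x^2}}{x-z}\,\di x,\qquad\text{so that}\qquad z+m+\frac1m=0 .\]
Our spectral domains do not depend on $H$, $M$ or $N$. For $\kappa\in(0,1)$ they are
\[\bD=\{E+\ii\eta:\abs E\le10,\ 0<\eta\le10\},\qquad\bD_\kappa=\{z\in\bD:\dist(z,\{-2,0,2\})\ge\kappa\}.\]

\begin{defi}[Stochastic Domination, \cite{EKYY}]
For nonnegative quantities $\xi,\zeta$ depending on $N$ and on further parameters, $\xi\prec\zeta$ means that for all $\eps,L>0$ and all $N\ge N_0(\eps,L)$ we have $\mathbb P(\xi>N^\eps\zeta)\le N^{-L}$, uniformly in these parameters. We use this notation also for deterministic quantities, and write $\xi=O_\prec(\zeta)$ if $\abs\xi\prec\zeta$.
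\end{defi}

\begin{thm}[Local Semicircle Law]\label{thm:main}
Assume \eqref{eq:cov} and \eqref{eq:moments}, and fix $\kappa\in(0,1)$.
\begin{enumerate}[(i)]
\item The isotropic law
\begin{equation}\label{eq:iso}
\abs{\langle u,(G(z)-m(z))w\rangle}\prec\sqrt{\frac{\Im m(z)}{M\eta}}+\frac1{M\eta}
\end{equation}
holds uniformly in $z\in\bD_\kappa$ and deterministic unit vectors $u,w$ if and only if $\norm{D_2}\prec M^{-1/2}$. In this case, uniformly in $z\in\bD_\kappa$,
\begin{equation}\label{eq:avcorr}
m_N-m=\frac{m^3\tr D_2-m^4\tr D_3}{1-m^2}+O_\prec\Bigl(\frac1{M\eta}\Bigr).
\end{equation}
\item The isotropic law \eqref{eq:iso} and the fluctuation averaging estimate
\begin{equation}\label{eq:self}
\norm{\cS[G(z)-m(z)]}\prec\frac1{M\eta}
\end{equation}
both hold uniformly on all of $\bD$ if and only if
\begin{equation}\label{eq:cond}
\norm{D_2}\prec M^{-1/2}\qquad\text{and}\qquad\norm{\cS[D_2]}+\norm{\cS[D_3]}\prec M^{-1}.
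\end{equation}
In this case, uniformly in $z\in\bD$,
\begin{equation}\label{eq:av}
\abs{m_N(z)-m(z)}\prec\frac1{M\eta}.
\end{equation}
\end{enumerate}
\end{thm}

The matrix $\cS[G-m]$ is the basis-free form of the averages $\sum_as_{xa}(G_{aa}-m)$ and $\sum_a(\E h_{xa}^2)G_{a,-a}$ that enter the two self-consistent equations of \cite{Alt}. The error bounds cannot be improved in this generality. For \eqref{eq:iso} and \eqref{eq:self} this is shown by a direct sum of GUE matrices of size $M$, and for \eqref{eq:av} by a single GUE matrix.

\begin{rem}
By \eqref{eq:avcorr}, the pair \eqref{eq:iso}, \eqref{eq:av} holds on $\bD_\kappa$ if and only if $\norm{D_2}\prec M^{-1/2}$ and $\abs{\tr D_2}+\abs{\tr D_3}\prec M^{-1}$. Near $0$ and $\pm2$ we characterize \eqref{eq:iso} only in combination with \eqref{eq:self}.
\end{rem}

\section{Symmetries and Fourier Transforms}\label{sec:examples}

\subsection{Matrices with Symmetries}

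Partition the $N^2$ matrix positions into classes that are invariant under transposition and have at most $K$ elements. Let $H=(h_{xy})$ be a centered Hermitian matrix such that the families $(h_{xy})_{(x,y)\in\alpha}$ belonging to the different classes $\alpha$ are independent. Inside a class the dependence is arbitrary. With $s_{xy}=\E\abs{h_{xy}}^2$, assume
\begin{equation}\label{eq:entries}
\sum_ys_{xy}=1,\qquad s_{xy}\le M_0^{-1},\qquad\E\abs{h_{xy}}^p\le\mu_ps_{xy}^{p/2},\qquad M:=M_0/K\ge N^\delta .
\end{equation}
We call a class \emph{simple} if it contains at most one position from each row.

\begin{cor}\label{cor:sym}
Under \eqref{eq:entries}, Theorem \ref{thm:main} applies. The estimates \eqref{eq:iso}, \eqref{eq:self} and \eqref{eq:av} hold on all of $\bD$ in each of the following cases.
\begin{enumerate}[(a)]
\item All classes are simple.
\item The classes are those of the fourfold symmetry \eqref{eq:fourfold}, and $K=4$.
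\item A finite group $\mathfrak G$ acts freely on the indices, the classes are $\{(gx,gy),(gy,gx):g\in\mathfrak G\}$, and $K=2\abs{\mathfrak G}$.
\end{enumerate}
\end{cor}

Case (b) contains the main theorem of \cite{Alt}, under the same assumptions, with the $\Gamma$-dependent domain replaced by $\bD$.

\begin{proof}
Let $X_\alpha$ be the restriction of $H$ to the class $\alpha$. The Cauchy--Schwarz inequality within each class gives \eqref{eq:cov}. Jensen's inequality gives $\E(M^{1/2}\norm{X_\alpha}_2)^p\le\mu_p$, and hence \eqref{eq:moments}. It remains to check \eqref{eq:cond}.

Since $X_\alpha$ involves at most $K$ coordinates, only a principal submatrix of $B$ of size at most $K$ enters $X_\alpha BX_\alpha$. Thus \eqref{eq:CS} below yields
\begin{equation}\label{eq:Smax}
\norm{\cS[B]}\le\norm{\E H^2}\min\Bigl\{\norm B,\ K\max_{x,y}\abs{B_{xy}}\Bigr\}.
\end{equation}
The diagonal of $D_2$ vanishes. If $\alpha$ is simple, then $X_\alpha^2$ is diagonal, and $X_\alpha^3$ is supported on $\alpha$ with entries $\abs{h_{xy}}^2h_{xy}$. Hence the simple classes contribute nothing to $D_2$, and their contribution to $D_3$ has entries $O(M_0^{-3/2})$. Together with \eqref{eq:Smax}, this settles (a).

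In case (b), the remaining classes are $\{(\pm x,a),(a,\pm x)\}$ with $a=-a$ and $x\ne-x$. For such a class the only off-diagonal entries of $X_\alpha^2$ are at $(x,-x)$ and $(-x,x)$, and $X_\alpha^3=(\abs{h_{ax}}^2+\abs{h_{a,-x}}^2)X_\alpha$. There are at most two choices of $a$. So $\norm{D_2}\le2/M_0$, and all entries of $D_3$ are $O(M_0^{-3/2})$.

In case (c), a class that is not simple consists of pairs $(x,y)$ with $x$ and $y$ in the same orbit. A row meets at most $\abs{\mathfrak G}$ such classes, and each of them at most twice. Their contributions to $D_2$ and $D_3$ are therefore Hermitian matrices with absolute row sums $O(K/M_0)$, and so have norm $O(M^{-1})$.
\end{proof}

\begin{ex}[Flip models]
Let $\Omega$ be a set of $N$ points on a sphere in $\R^d$. Put $h_{pq}=(N-1)^{-1/2}\xi_{p-q}$ for distinct $p,q\in\Omega$, and $h_{pp}=0$. The variables $\xi_k$ are centered, have unit variance and bounded moments, and are independent up to $\xi_{-k}=\bar\xi_k$. This is a version of the flip models in \cite{SSB}; a constant diagonal would only translate the spectrum. A line meets a sphere at most twice, so all classes are simple. Thus (a) applies with $K=2\max_{k\ne0}\abs{\Omega\cap(\Omega+k)}$, provided that $(N-1)/K\ge N^\delta$.
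\end{ex}

\subsection{Fourier Transforms and Other Bases}

Our assumptions are invariant under unitary conjugation. In particular, the Fourier transform of any of the above matrices satisfies the local law. In the following two models the independent pieces may have full rank.

\begin{cor}\label{cor:fourier}
Let the variables $\xi$ below be independent and centered, with unit variance and uniformly bounded moments of each order.
\begin{enumerate}[(a)]
\item Let $\pi$ be an irreducible unitary representation of dimension $N$ of a finite group $\mathfrak G$, and let the $\xi_g$ be identically distributed. Then
\[H=\frac1{\sqrt{2\abs{\mathfrak G}}}\sum_{g\in\mathfrak G}\bigl(\xi_g\pi(g)+\bar\xi_g\pi(g)^*\bigr)\]
satisfies \eqref{eq:iso}, \eqref{eq:self} and \eqref{eq:av} on $\bD$ with $M=N/2$.
\item Let $(B_\alpha)$ be any orthonormal basis of the Hermitian $N\times N$ matrices, and let the $\xi_\alpha$ be real. Then $H=N^{-1/2}\sum_\alpha\xi_\alpha B_\alpha$ satisfies \eqref{eq:iso} on $\bD_\kappa$ with $M=N$. It satisfies \eqref{eq:iso} and \eqref{eq:av} on $\bD$ if and only if $\abs{\E\Tr H^3}\prec1$.
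\end{enumerate}
\end{cor}

\begin{proof}
In (a), Schur orthogonality states that $\abs{\mathfrak G}^{-1}\sum_g\abs{\Tr B\pi(g)}^2=N^{-1}\norm B_2^2$, which gives \eqref{eq:cov}. Next, $M\norm{X_g}_2^2\le\abs{\xi_g}^2N^2/\abs{\mathfrak G}$ and $N^2\le\abs{\mathfrak G}$ give \eqref{eq:moments}. By Schur's lemma, $\abs{\mathfrak G}^{-1}\sum_g\pi(g^2)$ equals $N^{-1}$ times the Frobenius--Schur indicator, so $\norm{D_2}\le N^{-1}$. Finally, $\norm{D_3}=O(\abs{\mathfrak G}^{-1/2})=O(N^{-1})$.

In (b), \eqref{eq:cov} and \eqref{eq:moments} are immediate. The covariance is that of the GUE, so $\cS[B]=\tr B$ and $D_2=0$.
\end{proof}

\subsection{Counterexamples}

\begin{ex}[The third moment matters]
Take a Steiner triple system on $N$ points, that is, a family of triples covering every pair exactly once. Choose independent uniform signs $\epsilon_{\alpha,x}$ for all triples $\alpha$ and $x\in\alpha$. Put $h_{xx}=0$ and $h_{xy}=(N-1)^{-1/2}\epsilon_{\alpha,x}\epsilon_{\alpha,y}$ for distinct $x,y\in\alpha$. Here $K=6$, and the entries above the diagonal are pairwise independent. Every point lies in $(N-1)/2$ triples, which gives $D_2=0$ and $D_3=(N-1)^{-1/2}$. By \eqref{eq:avcorr}, $m_N(\ii)-m(\ii)$ is of order $N^{-1/2}$, so \eqref{eq:av} fails.
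\end{ex}

\begin{ex}[The energies $0$ and $\pm2$ must be excluded in (i)]
Both of the following matrices have $M\asymp N$ and $\norm{D_2}=O(N^{-1/2})$. For a GUE matrix multiplied by $1+N^{-1/2}$ and $z=\pm2+\ii N^{-1/2}$, the difference $m_N-m$ is of order $N^{-1/4}$, whereas \eqref{eq:iso} would give $N^{-3/8}$. Next, take a bipartite Gaussian matrix with variances $2/N$ between two parts whose sizes differ by about $N^{1/2}$. Its kernel forces $\Im m_N(\ii N^{-3/4})\ge cN^{1/4}$, so \eqref{eq:iso} fails again.
\end{ex}

\begin{ex}[The Hilbert--Schmidt norm is needed]
Fix $c\in(0,1/2]$ and let $n=\lfloor N^{2-2c}\rfloor$. Let $X_\alpha$ be $n^{-1/2}\xi_\alpha$ times a GUE matrix, where $\xi_\alpha$ is uniform on $\{0,\sqrt2\}$ and everything is independent. Then \eqref{eq:cov} holds with $M=N$, and $D_2=D_3=0$. Moreover $\norm{X_\alpha}\prec M^{-1/2}$ and $\norm{X_\alpha}_2\prec N^cM^{-1/2}$. But $H$ is distributed as a GUE matrix times the independent factor $(n^{-1}\sum_\alpha\xi_\alpha^2)^{1/2}$, which fluctuates on the scale $N^{-1+c}$. So \eqref{eq:av} fails. Thus one can neither weaken the bound $\norm{X_\alpha}_2\prec M^{-1/2}$ by a power of $N$ nor replace it by $\norm{X_\alpha}\prec M^{-1/2}$.
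\end{ex}

\section{Tools}\label{sec:tools}

From now on $N$ is large and
\[\ell=(\log N)^2 .\]
We write $a\lesssim b$ or $a=O(b)$ for bounds up to a constant factor; for matrices, $O(\cdot)$ refers to the operator norm. An event holds \emph{with overwhelming probability} if its complement has probability at most $e^{-c\ell}$ for a constant $c>0$. This property is stable under intersections of polynomially many events.

\subsection{Sums of Matrix Products}

For a finite family $V=(V_j)$ of matrices of equal size with $N$ rows, put
\[\sigma(V)=\Bigl\lVert\sum_jV_j^*V_j\Bigr\rVert^{1/2},\qquad v(V)=\sup_{\sum_j\abs{c_j}^2=1}\Bigl\lVert\sum_jc_jV_j\Bigr\rVert_2 .\]
These are versions of the parameters used in \cite{BBvH}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\Bigl\lVert\sum_jU_j^*B_jV_j\Bigr\rVert\le\sigma(U)\,\sigma(V)\max_j\norm{B_j},
\end{equation}
and the same holds with expectations in place of sums. The next lemma converts a bound of the form \eqref{eq:cov} into a bound on a matrix variance.

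\begin{lem}\label{lem:variance}
Let $p_\gamma\ge0$ and $\Upsilon_\gamma\in\CC^{N\times N}$ satisfy $\sum_\gamma p_\gamma\abs{\Tr B\Upsilon_\gamma}^2\le\beta\norm B_2^2$ for all $B$. Then the matrices $f_\gamma=\sum_jU_j^*\Upsilon_\gamma V_j$ satisfy
\[\Bigl\lVert\sum_\gamma p_\gamma f_\gamma^*f_\gamma\Bigr\rVert\le\beta\,v(U)^2\sigma(V)^2,\qquad\Bigl\lVert\sum_\gamma p_\gamma f_\gamma f_\gamma^*\Bigr\rVert\le\beta\,\sigma(U)^2v(V)^2 .\]
\end{lem}

\begin{proof}
Let $b$ be a unit vector. The $k$-th coordinate of $f_\gamma b$ is $\Tr B_k\Upsilon_\gamma$, where $B_k=\sum_jV_jb\,(U_je_k)^*$. Hence
\[\sum_\gamma p_\gamma\norm{f_\gamma b}^2\le\beta\sum_k\norm{B_k}_2^2=\beta\sum_i\Bigl\lVert\sum_j\overline{(V_jb)_i}\,U_j\Bigr\rVert_2^2\le\beta\,v(U)^2\sum_j\norm{V_jb}^2 .\]
This is the first bound. The second follows by taking adjoints.
\end{proof}

\subsection{Large Deviation Bounds}

We use the matrix Freedman inequality \cite[Corollary 1.3]{Tropp}. Let $\xi_k$ be $d_1\times d_2$ martingale differences with $\norm{\xi_k}\le r$. If $\sum_k\E_{k-1}\xi_k^*\xi_k$ and $\sum_k\E_{k-1}\xi_k\xi_k^*$ almost surely have norm at most $b^2$, then
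\begin{equation}\label{eq:freedman}
\mathbb P\Bigl(\max_k\norm{\xi_1+\dots+\xi_k}\ge y\Bigr)\le(d_1+d_2)\exp\Bigl(-\frac{y^2/2}{b^2+ry/3}\Bigr).
\end{equation}
In the following lemma, all matrices have dimensions at most $N^C$ for a constant $C$.

\begin{lem}\label{lem:LD}
\begin{enumerate}[(i)]
\item Let $B_\alpha$ be independent, with $\norm{B_\alpha}\le b$, $\norm{\sum_\alpha\E B_\alpha^*B_\alpha}\le b^2$ and $\norm{\sum_\alpha\E B_\alpha B_\alpha^*}\le b^2$. Then $\norm{\sum_\alpha(B_\alpha-\E B_\alpha)}\le\ell b$ with overwhelming probability.
\item Let $P_\gamma$ be finitely many independent Poisson processes with rates $p_\gamma$, and let $f_\gamma(t)$ be adapted left-continuous matrices. Let $g$ and $b>0$ be deterministic continuous functions on $[0,T]$, with $b$ increasing and $b(T)\le N^Cb(0)$. Suppose that for all $t$,
\[\norm{f_\gamma(t)}\le b(t),\qquad\Bigl\lVert\sum_\gamma p_\gamma f_\gamma^*f_\gamma(t)\Bigr\rVert+\Bigl\lVert\sum_\gamma p_\gamma f_\gamma f_\gamma^*(t)\Bigr\rVert\le g(t),\qquad\int_0^tg\le b(t)^2 .\]
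Then, with overwhelming probability,
\[\Bigl\lVert\sum_\gamma\int_0^tf_\gamma\,(\di P_\gamma-p_\gamma\di r)\Bigr\rVert\le2\ell\,b(t)\qquad\text{for all }t\le T.\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is a special case of \eqref{eq:freedman}. For (ii), fix $t_1\le T$ and divide $[0,t_1]$ into intervals of length $h$. Let $\chi_{k,\gamma}$ be the indicator that there is exactly one jump in $(kh,(k+1)h]$ and that it belongs to $P_\gamma$. The martingale differences $\sum_\gamma f_\gamma(kh)(\chi_{k,\gamma}-\E\chi_{k,\gamma})$ have norm at most $2b(t_1)$ and conditional variances at most $hg(kh)$. By left-continuity, their partial sums converge almost surely to the integrals in the statement as $h\to0$. By \eqref{eq:freedman} and Fatou's lemma, these integrals are at most $\ell b(t_1)$ for all $t\le t_1$, with overwhelming probability. Now apply this to $t_1=T$ and to the $O(\log N)$ times at which $b$ doubles.
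\end{proof}

\subsection{Truncation}

\begin{lem}\label{lem:trunc}
Assume \eqref{eq:cov} and \eqref{eq:moments}, and fix $\eps\in(0,\delta/5)$. There is a sum $H^\circ$ of at most $N^3$ independent centered Hermitian matrices, each taking finitely many values and having Hilbert--Schmidt norm at most $2N^\eps M^{-1/2}$, such that $\E\norm{H-H^\circ}_2^p\le N^{-L}$ for all fixed $p,L$ and large $N$.
\end{lem}

In particular, $\E\norm H_2^p\le N^{4p}$ for large $N$. Moreover the covariance, $\cS$, $D_2$ and $D_3$ change by $O(N^{-L})$, for every $L$, when $H$ is replaced by $H^\circ$.

\begin{proof}
By \eqref{eq:cov}, $\sum_\alpha\E\norm{X_\alpha}_2^2\le N^2/M$. Keep the summands with $\E\norm{X_\alpha}_2^2>1/M$. Collect the others into groups for which the sum of these numbers lies in $(1/M,2/M]$, with at most one smaller group left over, and merge each group into one summand. This leaves at most $N^2+1$ summands. Rosenthal's inequality in Hilbert space \cite{Pinelis},
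\[\E\Bigl\lVert\sum_{\alpha\in I}X_\alpha\Bigr\rVert_2^p\le C_p\Bigl(\sum_{\alpha\in I}\E\norm{X_\alpha}_2^2\Bigr)^{p/2}+C_p\sum_{\alpha\in I}\E\norm{X_\alpha}_2^p,\]
shows that each new summand $X$ satisfies $\E(M^{1/2}\norm X_2)^p\le C_p'N^2$. Replace $X$ by zero if $\norm X_2>N^\eps M^{-1/2}$, round it to a finite $e^{-N}$-net of the ball of this radius, and subtract the mean. The error estimate follows from Markov's inequality with high moments.
\end{proof}

\subsection{Estimates on \texorpdfstring{$m$ and $\cS$}{m and S}}

On $\bD$ we have $c\le\abs m\le1$ and $c\eta\le\Im m\le\eta^{-1}$. The integral defining $m$ shows that $\eta\Im m$ increases and $\eta^{-1}\Im m$ decreases with $\eta$, and that
\begin{equation}\label{eq:mdiff}
\abs{m(z)-m(z')}^2\le\abs{z-z'}^2\,\frac{\Im m(z)}{\Im z}\,\frac{\Im m(z')}{\Im z'} .
\end{equation}
The next lemma is needed only for part (i) of the theorem. Its proof follows \cite[Proposition A.2]{EKYY}.

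\begin{lem}\label{lem:stab}
If $\norm{D_2}\le1/\log N$ and $z\in\bD_\kappa$, then $\abs{1-m^2}\ge c_\kappa$ and $\norm{(1-m^2\cS)^{-1}[B]}\le C_\kappa(\log N)\norm B$ for all $B$.
\end{lem}

\begin{proof}
The function $m$ extends continuously to the closure of $\bD_\kappa$, and $m^2=\pm1$ only if $z\in\{-2,0,2\}$. Hence $\abs{1-m^2}\ge c_\kappa$ and $\abs{1\pm m^2}/2\le1-2c_\kappa$.

By \eqref{eq:CS}, $\norm{\cS[B]}\le(1+\norm{D_2})\norm B$. Also $\cS$ is self-adjoint for the Hilbert--Schmidt product, so its eigenvalues are real and at most $1+\norm{D_2}$ in modulus. Thus $\mathcal K=(1+m^2\cS)/2$ contracts the Hilbert--Schmidt norm by the factor $1-c_\kappa$, and
\[\norm{\mathcal K^k[B]}\le\min\bigl\{(1+1/\log N)^k,\ N^{1/2}(1-c_\kappa)^k\bigr\}\norm B .\]
Now sum the series $(1-m^2\cS)^{-1}=\frac12\sum_{k\ge0}\mathcal K^k$.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

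Both local laws in Theorem \ref{thm:main} follow from the next proposition. The matrix $W$ in its statement will be zero in part (ii).

\begin{pro}\label{pro:core}
Let $H$ be a sum of $n\le N^3$ independent centered Hermitian matrices taking finitely many values. Let $M\le N$, and assume \eqref{eq:cov} and
\[\norm{X_\alpha}_2\le M^{-1/2},\qquad\norm{D_2}\le M^{-1/2}.\]
Let $E+\ii\eta^\circ\in\bD$ satisfy $M\eta^\circ\Im m(E+\ii\eta^\circ)\ge\ell^{30}$, and put $\bZ=\bD\cap\{E+\ii2^k\eta^\circ:k=0,1,\dots\}$. Suppose that for each $z\in\bZ$ there is a deterministic matrix $W=W(z)$ with
\begin{equation}\label{eq:W}
\norm W\le M^{-1/2},\qquad\norm{W-\cS[m^2W+m^3D_2-m^4D_3]}\le M^{-1}.
\end{equation}
Then for any deterministic unit vectors $u,w$, with overwhelming probability, for all $z\in\bZ$,
\[\abs{\langle u,(G-m)w\rangle}\le\ell^4\sqrt{\frac{\Im m}{M\eta}},\qquad\norm{\cS[G-m]-W}\le\frac{\ell^9}{M\eta}.\]
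The probability bound and the threshold for $N$ are uniform over all such data.
\end{pro}

Sections \ref{sec:flow}--\ref{sec:bootstrap} prove this proposition, and all constants in them are absolute. Note that $\eta^\circ\ge N^{-1}$, $\abs\bZ\le\ell$ and $\norm{D_3}\le2M^{-1/2}$.

We may assume that each $X_\alpha$ takes at most $N^5$ values. Indeed, consider the probability measures on the support of $X_\alpha$ that have the same $\E X_\alpha$, $\E X_\alpha\otimes X_\alpha$ and $\E X_\alpha^3$. They form a polytope defined by at most $N^5$ linear equations, so its vertices have at most $N^5$ atoms. The law of $(X_\alpha)$ is a mixture of products of such vertices. Each product satisfies the hypotheses with the same $\cS$ and $W$, and the probability bound passes to the mixture.

\subsection{The Resampling Flow}\label{sec:flow}

A \emph{label} is a pair $\gamma=(\alpha,x)$ with $p_\gamma:=\mathbb P(X_\alpha=x)>0$, and we then call $x$ a \emph{value}. Attach to the labels independent Poisson clocks $P_\gamma$ with rates $p_\gamma$. Start from an independent sample $(X_\alpha(0))$ of $(X_\alpha)$, and set $X_\alpha(t)$ equal to $x$ whenever the clock $(\alpha,x)$ rings. Then $H_t=\sum_\alpha X_\alpha(t)$ has the law of $H$ for every $t$. We run this process until $T=5\log N$.

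For a label $\gamma=(\alpha,x)$ we use the symbols
\[X=X_\alpha(t),\qquad X'=x\]
for the current and the proposed value. For a quantity $f$ that depends on the label, put
\[\J[f]=\sum_\gamma p_\gamma f_\gamma,\qquad\cn f=\norm{\J[f^*f]}^{1/2}.\]
Then \eqref{eq:CS} reads $\norm{\J[f^*Bg]}\le\cn f\,\cn g\max_\gamma\norm{B_\gamma}$. We have $\cS[B]=\J[X'BX']$, and we define the empirical counterpart
\[\hS[B]=\J[XBX]=\sum_\alpha X_\alpha(t)BX_\alpha(t),\qquad Q=\hS[1].\]
The letters $A,A_1,A_2,A_3$ always stand for one of the two symbols $X,X'$. We set $\omega(A_1,A_2,A_3)=1$ if the three symbols agree, and $\omega=0$ otherwise.

\begin{lem}\label{lem:typical}
With overwhelming probability, the following holds for all $t\le T$: there have been at most $N^4$ rings up to time $t$, and
\begin{gather}
\norm{Q-1}\lesssim\ell M^{-1/2},\qquad\J\bigl[\abs{\Tr BA}^2\bigr]\lesssim\ell M^{-1}\norm B_2^2\quad\text{for all }B,\label{eq:typ1}\\
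\J[A_1A_2A_3]=\omega(A_1,A_2,A_3)D_3+O(\ell M^{-1}).\label{eq:typ2}
\end{gather}
\end{lem}

\begin{proof}
The number of rings is Poisson with mean $nT\le\ell N^3$. Condition on the times of the rings and on their indices $\alpha$. Each of the successive configurations then has the law of $(X_\alpha)$. By a union bound it suffices to treat one configuration, and we do this with Lemma \ref{lem:LD}(i).

For $Q$, use $\norm{X_\alpha^2}\le M^{-1}$ and $\norm{\sum_\alpha\E X_\alpha^4}\le2M^{-1}$. The second bound in \eqref{eq:typ1} follows from \eqref{eq:cov} if $A=X'$. If $A=X$, consider the positive operators $B\mapsto X_\alpha\Tr(X_\alpha B)$ on the Hilbert--Schmidt space. Each has norm at most $M^{-1}$, and so does the sum of their expectations. So we may take $b=M^{-1}$.

In \eqref{eq:typ2}, the contributions of the different $\alpha$ are independent and have norm at most $M^{-3/2}$. Both variance sums are at most $2M^{-2}$. The expectation is $D_3$ if the three symbols agree. Otherwise one symbol occurs exactly once, and the expectation vanishes.
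\end{proof}

Fix $z\in\bZ$ and write $m=m(z)$, $\rho=\Im m$ and $s=e^{t-T}$. We define the characteristic and the resolvent along it by
\begin{equation}\label{eq:Z}
\begin{gathered}
Z_t=z+(1-s)\bigl[m(sQ+\E H^2)-m^2(1+s-s^2)D_3+(1+s)W\bigr],\\
G_t=(sH_t-Z_t)^{-1},\qquad\Delta_t=G_t-m .
\end{gathered}
\end{equation}
Here $sH_t$ and $(1-s)(sQ+\E H^2)$ are the conditional mean and variance of $H_T$ given the configuration at time $t$. The coefficient of $D_3$ is dictated by the cancellation in Lemma \ref{lem:equations}. At the final time, $G_T=(H_T-z)^{-1}$.

We use the deterministic parameters
\[\eta_t=\eta+(1-s^2)\rho,\qquad\lambda_t=\frac\rho{\eta_t},\qquad\psi_t=\sqrt{\frac{\lambda_t}M},\qquad\theta_t=\frac1{M\eta_t},\]
and often drop the index $t$ from the last three, which increase with $t$. From $M\eta\rho\ge\ell^{30}$ and $\eta\lesssim\rho\le1$ we get
\begin{equation}\label{eq:param}
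\lambda\gtrsim1,\qquad M^{-1}\lesssim M^{-1/2}\psi\lesssim\psi^2\le\theta\le\ell^{-15}\psi,\qquad\psi\le\ell^{-15}\rho .
\end{equation}
In particular $M^{-1/2}\lesssim\ell^{-15}\rho$. As $Q\ge0$, this gives $\Im Z_t\ge\eta$, so $G_t$ always exists. Furthermore,
\begin{equation}\label{eq:intlambda}
2s^2\lambda_t=-\frac{\dot\eta_t}{\eta_t},\qquad\frac{\eta_0}{\eta_T}\lesssim N,\qquad\int_0^T\lambda_t\,\di t\le\ell .
\end{equation}
For the last bound, use the first two when $s\ge1/2$, and $\lambda\le4/3$ otherwise.

We now introduce the random control parameters. Let $\mathcal U$ consist of $u$, $w$ and an orthonormal eigenbasis of each value. It has polynomial size. Put
\begin{gather*}
\Lambda=\max_{a,b\in\mathcal U}\abs{\langle a,\Delta b\rangle},\qquad\Theta=\max\{\norm\Sigma,\norm\hSig\},\\
\text{where}\qquad\Sigma=\cS[\Delta]-W,\qquad\hSig=\hS[\Delta]+sm^2D_3-W .
\end{gather*}
Two more parameters are needed because the summands may have large rank. Let $B^\#$ denote either $B$ or $B^*$. For a choice of $(A_1,A_2,\#)$ and a label $(\alpha,y)$, define the block column
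\[\phi_{(\alpha,y)}[B]=\Bigl((Mp_{(\alpha,x)})^{1/2}\,A_1B^\#A_2\big|_{X=y,\ X'=x}\Bigr)_x ,\]
where $x$ runs over the values of $X_\alpha$. Let $\Xi$ and $\overline\Xi$ be the operator norms of the block columns
\[\bigl(\phi_{(\alpha,X_\alpha(t))}[\Delta]\bigr)_\alpha\qquad\text{and}\qquad\bigl(p_\gamma^{1/2}\phi_\gamma[\Delta]\bigr)_\gamma,\]
respectively, maximized over the eight choices of $(A_1,A_2,\#)$. By definition,
\begin{equation}\label{eq:Xi}
\cn{A_1\Delta^\#A_2}\le M^{-1/2}\,\Xi .
\end{equation}

Let $\tau$ be the infimum of the times $t\le T$ at which a conclusion of Lemma \ref{lem:typical} fails, or at which one of the bounds
\begin{equation}\label{eq:boot}
\Lambda\le\ell^4\psi,\qquad\overline\Xi\le\ell^4\psi,\qquad\Xi\le\ell^5\psi,\qquad\Theta\le\ell^9\theta
\end{equation}
fails for some $z\in\bZ$. If there is no such time, put $\tau=T$. Integrands are always evaluated at left limits. Estimates proved for $t<\tau$ therefore apply to them on $(0,\tau]$.

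\subsection{Auxiliary Estimates}

\begin{lem}\label{lem:aux}
Let $t<\tau$, let $a\in\mathcal U$, and let $x,y$ be values. Then
\begin{gather}
\norm G\le2/\eta_t,\qquad\cn{G^\#A}^2\le(1+3/\ell)\lambda,\label{eq:ward}\\
\norm{G^\#a}^2\lesssim\lambda,\qquad\norm{G^\#x}_2\lesssim\psi,\qquad\norm{xG^\#a}\lesssim M^{-1/2},\qquad\norm{xG^\#y}\lesssim M^{-1}.\label{eq:values}
\end{gather}
Moreover, the positive definite matrix $R=1+\sum_{z'\in\bZ}\Im G_t(z')$ satisfies
\begin{equation}\label{eq:R}
\norm{R^{-1/2}GR^{-1/2}}\lesssim1,\qquad\norm{R^{1/2}x}_2^2\lesssim\ell M^{-1},\qquad\cn{R^{1/2}A}^2\lesssim\ell .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:typ1} and \eqref{eq:param},
\begin{equation}\label{eq:Zapprox}
\norm{Z_t-z-(1-s^2)m}\le C(1-s)\ell M^{-1/2}\le\eta_t/\ell .
\end{equation}
So $\Im Z_t\ge(1-1/\ell)\eta_t$, which bounds $\norm G$. The identities $\Im G=G(\Im Z_t)G^*=G^*(\Im Z_t)G$ show that $GG^*$ and $G^*G$ are at most $\Im G/((1-1/\ell)\eta_t)$. From \eqref{eq:boot}, \eqref{eq:param} and \eqref{eq:typ1} we obtain, for $a,b\in\mathcal U$,
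\begin{equation}\label{eq:ImG}
\abs{\langle a,Gb\rangle}\le2,\qquad\langle a,(\Im G)a\rangle\le2\rho,\qquad\max\{\norm{\cS[\Im G]},\norm{\hS[\Im G]}\}\le(1+1/\ell)\rho .
\end{equation}
This proves \eqref{eq:ward} and the first bound in \eqref{eq:values}. The other three follow by expanding $x$ and $y$ in their eigenbases, since the squares of their eigenvalues sum to at most $M^{-1}$. The last two bounds in \eqref{eq:R} follow from \eqref{eq:ImG} in the same way, as $\abs\bZ\le\ell$.

For the first bound in \eqref{eq:R}, let $z',z''$ be consecutive points of $\bZ$, and mark the corresponding quantities by primes. Then $\rho'\asymp\rho''$ and $\eta_t'\asymp\eta_t''$, and $\abs{m'-m''}\lesssim\rho'$ by \eqref{eq:mdiff}. Hence \eqref{eq:Zapprox} gives $\norm{Z_t'-Z_t''}\lesssim\eta_t'$. Since $G'-G''=G'(Z_t'-Z_t'')G''$, for arbitrary vectors $b_1,b_2$ we get
\[\abs{\langle b_1,(G'-G'')b_2\rangle}\lesssim\langle b_1,(\Im G')b_1\rangle^{1/2}\langle b_2,(\Im G'')b_2\rangle^{1/2}.\]
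At the last point of $\bZ$ the resolvent has norm at most one. Telescoping and the Cauchy--Schwarz inequality yield $\abs{\langle b_1,Gb_2\rangle}\lesssim\norm{R^{1/2}b_1}\norm{R^{1/2}b_2}$.
\end{proof}

If the clock $\gamma$ rings, then $G^{-1}$ changes by
\[Y=sY_1-s(1-s)mY_2,\qquad Y_1=X'-X,\qquad Y_2=X'^2-X^2 .\]
Let $\nabla G=(G^{-1}+Y)^{-1}-G$ be the resulting change of $G$. The matrix $Y$ is a difference of two terms, each of which is a value times a commuting matrix of norm at most two. So for $t<\tau$, \eqref{eq:values} remains true with $Y$ or $Y^*$ in place of $x$ or $y$. In particular $\norm{GY}+\norm{YG}\lesssim\psi\ll1$, and we can define
\[\Upsilon=Y(1+GY)^{-1}=(1+YG)^{-1}Y,\qquad F=Y-\Upsilon=(1+YG)^{-1}YGY .\]
Then
\begin{equation}\label{eq:jump}
\nabla G=-G\Upsilon G,\qquad F=YGY-YGYGY+YGFGY .
\end{equation}

\begin{lem}\label{lem:jump}
Let $t<\tau$. For $a\in\mathcal U$, every value $x$, every vector $b$ and every matrix $B$,
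\begin{gather}
\norm F\lesssim M^{-1},\quad\norm{G\Upsilon}_2\lesssim\psi,\quad\norm{\Upsilon Ga}\lesssim M^{-1/2},\quad\norm{x(\nabla G)^\#b}\lesssim M^{-1}\norm{G^\#b},\label{eq:jumpsize}\\
\J\bigl[\abs{\Tr B\Upsilon}^2\bigr]\lesssim\ell^2M^{-1}\norm B_2^2 .\label{eq:jumpcov}
\end{gather}
Consequently, $\norm{x(\Delta+\nabla G)^\#y}\lesssim M^{-1}$ for all values $x,y$.
\end{lem}

\begin{proof}
The bounds \eqref{eq:jumpsize} and the last claim follow from \eqref{eq:values} and the two formulas for $\Upsilon$. For instance, $x\nabla G=-(xGY)(1+GY)^{-1}G$.

For \eqref{eq:jumpcov} we treat $Y_1$, $Y_2$ and $F$ separately. The term $Y_1$ is covered by \eqref{eq:typ1}. For $Y_2$, use $\abs{\Tr BA^2}^2\le M^{-1}\norm{AB}_2^2$ and $\cn A\lesssim1$. Finally, by \eqref{eq:R},
\[\abs{\Tr FB}^2\lesssim\norm{(1+YG)^{-1}YR^{1/2}}_2^2\,\norm{R^{1/2}YB}_2^2\lesssim\ell M^{-1}\norm{R^{1/2}YB}_2^2 .\]
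We have $\J[\norm{R^{1/2}YB}_2^2]\le\cn{R^{1/2}Y}^2\norm B_2^2$. Here $\cn{R^{1/2}Y}^2\lesssim\ell$, by \eqref{eq:R} and $\cn{R^{1/2}A^2}\le\cn A\max_x\norm{R^{1/2}x}\lesssim1$.
\end{proof}

\subsection{Self-consistent Equations}

We define two compensated jump processes, starting from zero, by
\[\di\mathcal M=\sum_\gamma(\nabla G)_\gamma\,(\di P_\gamma-p_\gamma\di t),\qquad\di\mathcal N=\sum_\gamma\mathcal E_\gamma\,(\di P_\gamma-p_\gamma\di t),\]
where $\mathcal E=X'(\Delta+\nabla G)X'-X(\Delta+\nabla G)X$.

\begin{lem}\label{lem:equations}
Up to time $\tau$ we have
\begin{gather}
\di G=G\cT G\,\di t+\di\mathcal M,\qquad\text{where}\quad\cT=s^2(\Sigma+\hSig)+O(\ell^5\theta),\label{eq:dG}\\
\di\Sigma=\cS[\di G],\qquad\di\hSig=\hS[\di G]+\bigl(\Sigma-\hSig+O(\ell^5\theta)\bigr)\di t+\di\mathcal N .\label{eq:dSigma}
\end{gather}
\end{lem}

\begin{proof}
We first evaluate the terms of third order. Let each of $(B_1,b_1)$ and $(B_2,b_2)$ be either $(1,1)$ or $(G,m)$. We claim that
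\begin{equation}\label{eq:third}
\J[A_1B_1A_2B_2A_3]=b_1b_2\,\omega(A_1,A_2,A_3)D_3+O(\ell^5\theta).
\end{equation}
If $B_2=G$, then by \eqref{eq:ward} and \eqref{eq:Xi}, replacing it by $m$ costs at most
\[\cn{B_1^*A_1}\,\cn{A_2\Delta A_3}\lesssim\lambda^{1/2}M^{-1/2}\,\Xi=\psi\,\Xi\le\ell^5\theta .\]
If $B_1=G$, replacing it by $m$ afterwards costs at most $\cn{A_2\Delta^*A_1}\,\cn{A_3}\lesssim\ell^5\theta$. Now \eqref{eq:typ2} gives \eqref{eq:third}.

Between rings, $\partial_tG=G(\partial_tZ-sH_t)G$. By \eqref{eq:jump}, the first identity in \eqref{eq:dG} therefore holds with
\[\cT=\partial_tZ-sH_t-\J[Y]+\J[F].\]
Since $\partial_t=s\partial_s$ and $(1-s)(1+s-s^2)=1-2s^2+s^3$, we have
\begin{align*}
\partial_tZ&=m(s-2s^2)Q-ms\,\E H^2+m^2(4s^2-3s^3)D_3-2s^2W,\\
\J[Y]&=-sH_t-m(s-s^2)(\E H^2-Q).
\end{align*}
Hence
\begin{equation}\label{eq:T1}
\cT=-ms^2(Q+\E H^2)+m^2(4s^2-3s^3)D_3-2s^2W+\J[F].
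\end{equation}

We expand $F$ by \eqref{eq:jump}. Lemma \ref{lem:aux} and \eqref{eq:typ1} give
\[\norm{Y_1}\lesssim M^{-1/2},\quad\norm{Y_2}\lesssim M^{-1},\quad\cn{Y_2}\lesssim M^{-1/2},\quad\cn{G^\#Y_1}\lesssim\lambda^{1/2},\quad\cn{G^\#Y_2}\lesssim\psi .\]
By \eqref{eq:CS} and $\norm F\lesssim M^{-1}$, the following are therefore $O(\psi^2)$: the term $\J[YGFGY]$, the term $\J[Y_2GY_2]$, and every term of $\J[YGYGY]$ that contains a factor $Y_2$. This leaves
\[\J[F]=s^2\J[Y_1GY_1]-s^2(1-s)m\,\J[Y_1GY_2+Y_2GY_1]-s^3\J[Y_1GY_1GY_1]+O(\theta).\]
As the summands are centered, $\J[Y_1GY_1]=\cS[G]+\hS[G]$. By \eqref{eq:third}, the next two sums equal $4mD_3$ and $0$, up to $O(\ell^5\theta)$. Inserting this into \eqref{eq:T1} gives
\[\cT=s^2\bigl(\cS[\Delta]+\hS[\Delta]-2W\bigr)+m^2\bigl(4s^2-3s^3-4s^2(1-s)\bigr)D_3+O(\ell^5\theta).\]
The coefficient of $m^2D_3$ is $s^3$, which proves \eqref{eq:dG}.

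The equation for $\Sigma$ is clear. At a ring, $\hS[\Delta]$ changes by $\hS[\nabla G]+\mathcal E$. So
\[\di\hSig=\hS[\di G]+\bigl(\J[\mathcal E]+sm^2D_3\bigr)\di t+\di\mathcal N .\]
We have $\Upsilon=sY_1+O(M^{-1})$, and the error contributes $O(\lambda/M)$ to $\J[A(\nabla G)A]$ by \eqref{eq:ward}. Thus, by \eqref{eq:third},
\begin{align*}
\J[\mathcal E]&=\cS[\Delta]-\hS[\Delta]-s\,\J[X'GY_1GX'-XGY_1GX]+O(\theta)\\
&=\cS[\Delta]-\hS[\Delta]-2sm^2D_3+O(\ell^5\theta).
\end{align*}
Adding $sm^2D_3$ gives $\Sigma-\hSig+O(\ell^5\theta)$.
\end{proof}

\subsection{Bounds on the Control Parameters}\label{sec:bootstrap}

We integrate \eqref{eq:dG} against three kinds of real-linear maps $\Phi$.
\begin{enumerate}[(I)]
\item $\Phi[B]=\langle a,Bb\rangle$ with $a,b\in\mathcal U$.
\item $\Phi[B]$ is a column of polynomially many blocks $(Mq_j)^{1/2}x_jB^\#y_j$. Here $x_j,y_j$ are values and $q_j\ge0$, and for one of the symbols $A$ we have $\sum_jq_jf(y_j)=\J[f(A)]$ for all functions $f$.
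\item $\Phi=\cS$ or $\Phi=\hS$.
\end{enumerate}
The columns that define $\Xi$ and $\overline\Xi$ are of kind (II). We allow $\Phi$ to depend on time, provided that it is adapted and changes only at rings.

\begin{lem}\label{lem:mart}
For each such $\Phi$, with overwhelming probability, for all $t\le\tau$,
\[\Bigl\lVert\int_0^t\Phi[\di G]\Bigr\rVert\lesssim\ell^3\psi_t\quad\text{in cases (I) and (II)},\qquad\Bigl\lVert\int_0^t\Phi[\di\mathcal M]\Bigr\rVert\lesssim\ell^3\theta_t\quad\text{in case (III)}.\]
Moreover, with overwhelming probability, $\norm{\mathcal N_t}\lesssim\ell^7\theta_t$ for all $t\le\tau$.
\end{lem}

\begin{proof}
Let $f=\Phi[\nabla G]$. We bound $\norm f$ and $\cn{f^\#}$, and then apply Lemma \ref{lem:LD}(ii) to the integrand multiplied by the indicator of $(0,\tau]$.

In case (I), Lemmas \ref{lem:aux} and \ref{lem:jump} give
\[\abs f\le\norm{G^*a}\norm{\Upsilon Gb}\lesssim\psi,\qquad\J[\abs f^2]\lesssim\ell^2M^{-1}\norm{G^*a}^2\norm{Gb}^2\lesssim\ell^2\lambda\psi^2 .\]
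Also $\abs{\Phi[G\cT G]}\lesssim\lambda\norm\cT$.

In case (II), the last bound in \eqref{eq:jumpsize} gives $\norm f\lesssim M^{-1/2}\cn{G^\#A}\lesssim\psi$. Let $\iota_j$ be the embedding of $\CC^N$ as the $j$-th block. Then $\Phi[GBG]=\sum_jU_j^*B^\#V_j$ with
\[U_j=M^{1/2}(G^\#)^*x_j\iota_j^*,\qquad V_j=q_j^{1/2}G^\#y_j .\]
The $\iota_j$ have orthogonal ranges, so $\sigma(U)^2$ and $v(U)^2$ are at most $M\max_j\norm{(G^\#)^*x_j}_2^2\lesssim\lambda$. By \eqref{eq:ward} and the dual form of the second bound in \eqref{eq:typ1},
\begin{equation}\label{eq:V}
\sigma(V)^2\lesssim\lambda,\qquad v(V)^2\lesssim\ell M^{-1}\norm G^2\lesssim\ell M\theta^2\le\lambda .
\end{equation}
Lemma \ref{lem:variance} and \eqref{eq:jumpcov} now give $\cn{f^\#}^2\lesssim\ell^2\lambda\psi^2$. By \eqref{eq:CS}, again $\norm{\Phi[G\cT G]}\lesssim\lambda\norm\cT$.

In both cases \eqref{eq:intlambda} lets us take $b(t)=C\ell^{3/2}\psi_t$ in Lemma \ref{lem:LD}(ii), so the martingale part is $O(\ell^{5/2}\psi_t)$. Since $\norm\cT\lesssim\ell^9\theta$, the drift contributes $O(\ell^{10}\theta_t)=O(\psi_t)$.

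In case (III), $\Phi[B]=\J[ABA]$. We apply Lemma \ref{lem:variance} with $U_\gamma=p_\gamma^{1/2}G^*A$ and $V_\gamma=p_\gamma^{1/2}GA$. Both families satisfy \eqref{eq:V}, so
\[\cn{f^\#}^2\lesssim\ell^2M^{-1}\cdot\ell M\theta^2\cdot\lambda=\ell^3\lambda\theta^2 .\]
To bound a single jump, let $B$ be a fixed matrix. Applying \eqref{eq:typ1} to each coordinate of $BAb$, for a unit vector $b$, gives $\cn{BA}^2\lesssim\ell M^{-1}\norm B_2^2$. Taking $B=(G\Upsilon_\gamma)^*$ for a fixed label $\gamma$, we obtain
\[\norm{f_\gamma}\le\cn{BA}\,\cn{GA}\lesssim(\ell/M)^{1/2}\psi\,\lambda^{1/2}\le\ell^{1/2}\theta .\]
So we may take $b(t)=C\ell^2\theta_t$.

Finally, Lemma \ref{lem:jump} and \eqref{eq:Xi} give $\norm{\mathcal E}\lesssim M^{-1}\lesssim\theta$ and $\cn{\mathcal E^\#}\lesssim M^{-1/2}(\Xi+\psi)\lesssim\ell^5\theta$. As $T\le\ell$, the choice $b(t)=C\ell^6\theta_t$ bounds $\mathcal N$.
\end{proof}

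\begin{proof}[Proof of Proposition \ref{pro:core}]
We improve each bound in \eqref{eq:boot} on $[0,\tau]$. All statements hold with overwhelming probability, simultaneously for $z\in\bZ$.

\emph{Initial values.} At $t=0$ we have $s=N^{-5}$, and $\norm{H_0},\norm Q\le N^3$. Hence
\[G_0^{-1}=m^{-1}-(W+mD_2-m^2D_3)+O(N^{-2}).\]
It follows that $\Delta_0=B_0+O(M^{-1})$, where $B_0=m^2W+m^3D_2-m^4D_3$ is deterministic and $\norm{B_0}\lesssim M^{-1/2}$. So $\Lambda$, $\Xi$ and $\overline\Xi$ are initially $O(M^{-1/2})=O(\psi_0)$. By \eqref{eq:W}, $\norm{\Sigma_0}\lesssim M^{-1}$. Lemma \ref{lem:LD}(i), applied to the matrices $X_\alpha B_0X_\alpha$ with $b=CM^{-1}$, gives $\norm{\hS[B_0]-\cS[B_0]}\lesssim\ell M^{-1}$. Thus $\Theta_0\lesssim\ell\theta_0$.

\emph{The parameters $\Lambda$ and $\overline\Xi$.} They are defined by maps of kinds (I) and (II) that do not depend on time. So Lemma \ref{lem:mart} gives $\Lambda_t+\overline\Xi_t\lesssim\ell^3\psi_t$ for $t\le\tau$.

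\emph{The parameter $\Xi$.} Here the map changes at each ring, so we open a new block at each ring. Fix $(A_1,A_2,\#)$ and define a column $\Phi_t$ with blocks indexed by the pairs $(\alpha,k)$, $0\le k\le N^4+1$. The block $(\alpha,k)$ is \emph{active} at time $t$ if exactly $k$ rings with index $\alpha$ have occurred. In that case it equals $\phi_{(\alpha,X_\alpha(t))}$, and otherwise it is zero. Let $\mathcal B_t$ be the column whose block $(\alpha,k)$ is $\phi_{(\alpha,X_\alpha(r))}[\Delta_r]$ if $k\ge1$ and the $k$-th ring with index $\alpha$ occurs at a time $r\le t$, and is zero otherwise. On every active block, $\Phi_t[\Delta_t]$ agrees with
\[\Phi_0[\Delta_0]+\int_0^t\Phi[\di G]+\mathcal B_t ,\]
and on the other blocks it vanishes. By Lemma \ref{lem:mart}, therefore, $\norm{\Phi_t[\Delta_t]}\le C\ell^3\psi_t+\norm{\mathcal B_t}$. Now
\[\mathcal B_t^*\mathcal B_t=\sum_\gamma\int_0^tf_\gamma\,\di P_\gamma,\qquad f_\gamma=\phi_\gamma[\Delta+(\nabla G)_\gamma]^*\,\phi_\gamma[\Delta+(\nabla G)_\gamma]\ge0 .\]
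By Lemma \ref{lem:jump} and \eqref{eq:ward},
\[\norm{f_\gamma}\lesssim M^{-1}\lesssim\psi^2,\qquad\norm{\J[f]}\lesssim\overline\Xi^2+\lambda/M\lesssim\ell^8\psi^2 .\]
Hence $\norm{\J[f^2]}\lesssim\ell^8\psi^4$. The compensator of $\mathcal B_t^*\mathcal B_t$ is $O(\ell^9\psi_t^2)$. Its martingale part is $O(\ell^6\psi_t^2)$, by Lemma \ref{lem:LD}(ii) with $b(t)=C\ell^5\psi_t^2$. We conclude that $\Xi_t\lesssim\ell^{9/2}\psi_t$ for $t\le\tau$.

\emph{The parameter $\Theta$.} Here the constants matter. For $\Phi\in\{\cS,\hS\}$, the estimates \eqref{eq:ward}, \eqref{eq:dG} and \eqref{eq:intlambda} give
\[\norm{\Phi[G\cT G]}\le(1+3/\ell)\lambda\norm\cT\le k_t\Theta+C\ell^5\lambda\theta,\qquad k_t:=-(1+3/\ell)\frac{\dot\eta_t}{\eta_t}.\]
Fix $t\le\tau$, and let either $c_r=0$ or $c_r=e^{r-t}$ for $r\le t$. In both cases $\dot c=c$, so the term $\Sigma-\hSig$ in \eqref{eq:dSigma} cancels from
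\[\di\bigl(c\hSig+(1-c)\Sigma\bigr)=c\,\hS[\di G]+(1-c)\,\cS[\di G]+c\,\di\mathcal N+O(\ell^5\theta)\,\di r .\]
At $r=t$, the matrix on the left is $\Sigma_t$ or $\hSig_t$. The weights $c$ and $1-c$ are monotone and lie in $[0,1]$. By pathwise integration by parts, they change the martingale bounds of Lemma \ref{lem:mart} by at most a factor two. Therefore
\[\Theta_t\le C\ell^7\theta_t+\int_0^tk_r\Theta_r\,\di r\qquad\text{for all }t\le\tau .\]
By Gronwall's inequality and $\theta_r\eta_r=\theta_t\eta_t$,
\[\Theta_t\le C\ell^7\Bigl(\theta_t+\int_0^tk_r\theta_r\Bigl(\frac{\eta_r}{\eta_t}\Bigr)^{1+3/\ell}\di r\Bigr)\lesssim\ell^7\theta_t\bigl(1+N^{3/\ell}\log N\bigr)\lesssim\ell^8\theta_t .\]

All four bounds in \eqref{eq:boot} thus hold at time $\tau$ with an additional factor $1/2$. By right-continuity and Lemma \ref{lem:typical}, $\tau=T$. Since $\eta_T=\eta$ and $H_T$ has the law of $H$, the bounds on $\Lambda_T$ and $\Sigma_T$ prove the proposition.
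\end{proof}

\subsection{Proof of the Local Laws}

\begin{proof}[Proof of Theorem \ref{thm:main}, sufficiency]
In both parts $\norm{D_2}\prec M^{-1/2}$. Lemma \ref{lem:trunc} and \eqref{eq:CS} then give $\norm{D_3}\prec M^{-1/2}$. In part (ii) we work on $\bD$ and put $W=0$. In part (i) we work on $\bD_\kappa$ and put
\begin{equation}\label{eq:Wchoice}
W=(1-m^2\cS)^{-1}\cS[m^3D_2-m^4D_3],
\end{equation}
so that $\norm W\prec M^{-1/2}$ by Lemma \ref{lem:stab}. Both domains are stable under increasing $\eta$ up to $10$.

Fix $\eps\in(0,\delta/5)$, and suppose first that $M\eta\Im m\ge N^{4\eps}$. The matrix $H^\circ$ of Lemma \ref{lem:trunc} satisfies the hypotheses of Proposition \ref{pro:core} with this $W$ and with $N^{-3\eps}M$ in place of $M$. The resolvents of $H$ and $H^\circ$ differ by at most $N^2\norm{H-H^\circ}$. So for every $L$, with probability at least $1-N^{-L}$,
\begin{equation}\label{eq:large}
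\max_{a,b\in\{u,w\}}\abs{\langle a,(G-m)b\rangle}\le N^{2\eps}\sqrt{\frac{\Im m}{M\eta}},\qquad\norm{\cS[G-m]-W}\le\frac{N^{4\eps}}{M\eta}.
\end{equation}

Now suppose that $M\eta\Im m<N^{4\eps}$. Choose $z_*=E+\ii\eta_*$ with $\eta<\eta_*\le10$ such that $\rho_*=\Im m(z_*)$ satisfies $M\eta_*\rho_*=N^{4\eps}$. At $z_*$, both right-hand sides in \eqref{eq:large} equal $\rho_*$. Also $M\rho_*^2\gtrsim N^{4\eps}$, so $\norm W\le\rho_*$ at both $z$ and $z_*$. The matrix $y\Im G(E+\ii y)$ increases with $y$. On the event \eqref{eq:large} for $z_*$, we thus have at $E+\ii y$, for all $y\le\eta_*$ and $a\in\{u,w\}$,
\[\Im m+\langle a,(\Im G)a\rangle+\norm{\cS[\Im G]}\lesssim\frac{\eta_*\rho_*}y=\frac{N^{4\eps}}{My}.\]
We have $\partial_yG=\ii G^2$ and $GG^*=G^*G=y^{-1}\Im G$. By \eqref{eq:CS} and \eqref{eq:mdiff}, the $y$-derivatives of $m$, $\langle u,Gw\rangle$ and $\cS[G]$ are therefore $O(N^{4\eps}/(My^2))$. Integrating from $\eta$ to $\eta_*$ shows that $\langle u,(G-m)w\rangle$ and $\cS[G-m]-W$ are $O(N^{4\eps}/(M\eta))$ at $z$.

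Since $\eps$ is arbitrary, we have proved \eqref{eq:iso} and
\begin{equation}\label{eq:selfW}
\norm{\cS[G-m]-W}\prec\frac1{M\eta}
\end{equation}
on the respective domain. In part (ii) this is \eqref{eq:self}.

It remains to take the trace. For every $B$ we have $\tr\cS[B]=\tr B+\tr D_2B$. Applying \eqref{eq:iso} to an eigenbasis of $D_2$ gives
\[\abs{\tr D_2(G-m)}\prec M^{-1/2}\Bigl(\sqrt{\frac{\Im m}{M\eta}}+\frac1{M\eta}\Bigr)\lesssim\frac1{M\eta}.\]
So \eqref{eq:selfW} yields $m_N-m=\tr W+O_\prec((M\eta)^{-1})$, which proves \eqref{eq:av}. In part (i), \eqref{eq:Wchoice} gives
\[(1-m^2)\tr W=m^3\tr D_2-m^4\tr D_3+O_\prec(M^{-1}),\]
and \eqref{eq:avcorr} follows.
\end{proof}

\section{Proof of the Necessity of the Moment Conditions}\label{sec:necessity}

We recover the moments of $H$ from its resolvent by the Helffer--Sj\"ostrand formula.

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity]
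Assume \eqref{eq:iso} on $\bD_\kappa$. Let $\chi:\R\to[0,1]$ be smooth and even, equal to one on $[-3,3]$, and supported in $[-4,4]$. Put $\tilde\chi(z)=(\chi(E)+\ii\eta\chi'(E))\chi(\eta)$. Then $\abs{\bar\partial\tilde\chi}\lesssim\abs\eta$, and in the upper half-plane $\bar\partial\tilde\chi$ vanishes outside $\bD_\kappa$. For $k\in\{0,2,3\}$ let $f_k(x)=x^k\chi(x)$, and let $c_0=c_2=1$ and $c_3=0$ be the moments of the semicircle distribution. Then
\begin{equation}\label{eq:HS}
f_k(H)-c_k=\frac1\pi\int_{\CC}z^k\,\bar\partial\tilde\chi(z)\,\bigl(G(z)-m(z)\bigr)\,\di E\,\di\eta,
\end{equation}
where $G(\bar z)=G(z)^*$ and $m(\bar z)=\overline{m(z)}$. We test this identity with a deterministic unit vector and take the expectation. On the exceptional event in \eqref{eq:iso} we use $\norm{G-m}\le2/\abs\eta$. As the resulting bound is uniform in the vector,
\begin{equation}\label{eq:fk}
\norm{\E f_k(H)-c_k}\prec M^{-1/2}.
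\end{equation}

Next we remove the cutoff. Let $b^2=1+\norm{\E H^2}$. By Lemmas \ref{lem:trunc} and \ref{lem:LD}(i), $\norm H\le2\ell b$ with probability at least $1-N^{-L}$, for every $L$. The moments of $\norm H$ are polynomially bounded, and $\abs{x^k-f_k(x)}=\abs x^k(1-f_0(x))$. So for $k=2,3$ we have the matrix inequalities
\begin{equation}\label{eq:cutoff}
\pm\E\bigl[H^k-f_k(H)\bigr]\le(2\ell b)^k\,\E[1-f_0(H)]+N^{-2}.
\end{equation}
For $k=2$, \eqref{eq:fk} and \eqref{eq:cutoff} give $b^2\le3+o(1)b^2$, so $b\lesssim1$. The same two estimates then yield $\norm{D_2}\prec M^{-1/2}$. This completes part (i).

Assume in addition \eqref{eq:self}. We now know that $\norm{\cS[B]}\lesssim\norm B$. Applying $\cS$ to \eqref{eq:HS} and taking the expectation as before gives $\norm{\cS[\E f_k(H)-c_k]}\prec M^{-1}$ for $k\in\{0,2,3\}$. The map $\cS$ preserves matrix inequalities. Applying it to \eqref{eq:cutoff}, we obtain $\norm{\cS[D_2]}+\norm{\cS[D_3]}\prec M^{-1}$. This proves \eqref{eq:cond} and completes part (ii).
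\end{proof}

\end{document}
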